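\documentclass[12pt,oneside]{report}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\FF}{\mathbb F}
\newcommand{\BS}{\mathbb S}
\newcommand{\BB}{\mathbb B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\ad}{\mathfrak{ad}}
\newcommand{\sa}{\mathfrak{sa}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\BAR}{Bar}
\DeclareMathOperator*{\colim}{colim}

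\title{Stable Splittings of Iterated Loop Spaces of Stiefel Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}

Miller split the real, complex and quaternionic Stiefel manifolds stably into Thom spaces over Grassmannians. Mitchell and Richter split $\Omega\mathrm{SU}(n)$, and Arone extended their theorem to the loop spaces of all complex Stiefel manifolds. Tynan's equivariant treatment of these results left open whether the loop space of a real Stiefel manifold splits in the same way. For iterated loop spaces, the classical result is Snaith's splitting, which covers the case of spheres.

We prove that $\Omega^dV_k(\FF^n)$, for $\FF=\RR,\CC,\HH$, splits stably into explicit finite spectra for all $d$ up to within a constant of the connectivity of $V_k(\FF^n)$. The constant depends only on $k$, and the splitting is one of $E_d$-rings. It also holds whenever $n\ge(d+1)k$. For the loop space of a simply connected real Stiefel manifold this is sharp: the analogue of the Mitchell--Richter splitting holds if and only if $n\ge 2k$. As corollaries, the loop space of every real Grassmannian and the double loop space of every complex Grassmannian are stably wedges of finite spectra.

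\tableofcontents

\chapter{Introduction}

Let $\FF$ be $\RR$, $\CC$ or $\HH$, and put $a=\dim_\RR\FF$. Fix inner product spaces $V$ and $W$ over $\FF$, of dimensions $k\ge1$ and $m$, and set $N=V\oplus W$ and $n=k+m$. We write $X=V_k(\FF^n)$ for the manifold of isometric embeddings $V\to N$, based at the inclusion $\iota$. In the real case we also write $\Or(V;W)$. The bottom cell of $X$ has dimension
$$b=a(m+1)-1,$$
so $X$ is $d$-connected exactly when $d<b$.

Miller \cite{Miller} split $X$ stably. For $\FF=\CC$, the space $\Omega X$ was split by Mitchell and Richter when $m=1$ (see \cite{Crabb,CM}) and by Arone \cite{Arone} for all $m\ge1$. Hahn and Yuan \cite{HY} showed that the splitting of $\Omega\mathrm{SU}(n)$ is one of $A_\infty$-rings. These results rest on algebraic loops in the unitary group. Tynan \cite{Tynan} records the real case as a long-standing question. His equivariant methods do not reach it, because the conjugation-fixed loops form a relative path space and not $\Omega\Or(V;W)$. Some restriction is certainly needed. The space $\Omega\mathrm{Spin}(5)=\Omega\mathrm{Sp}(2)$ is stably indecomposable \cite{Hopkins,Iriye2}, and Iriye's work on phantom maps \cite{Iriye1} excludes a splitting of $\Omega\mathrm{Spin}(n)$ into finite spectra for $n\ge7$.

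By a \emph{multiplicative splitting} of $\Omega^dX$ we shall mean an equivalence of $E_d$-rings $\Sigma^\infty_+\Omega^dX\simeq\bigvee_{j\ge0}R_j$, where $R$ is a graded $E_d$-ring with $R_0=\BS$. Our main theorem (Theorem \ref{main}) gives such a splitting whenever $X$ is $d$-connected and
$$n\ge(d+1)k\qquad\text{or}\qquad n\ge\lceil d/a\rceil+12k^3 .$$
Over $\CC$ the first bound improves to $n\ge\lceil(d+1)/2\rceil k$. The second bound says that we may loop $X$ as many times as its connectivity allows, less a constant depending only on $k$. The summands are finite spectra, described in terms of configurations in $\RR^d$ labelled by positive operators on $V$. The case $k=1$ is Snaith's splitting for spheres \cite{Snaith}, and the case $\FF=\CC$, $d=1$ recovers the splittings recalled above.

For a single loop space in the real case, with $m\ge2$, we obtain
$$\Sigma^\infty_+\Omega\Or(V;W)\simeq\bigvee_{j\ge0}S^\RR_j(V)^{\hom(\tau,W)+\Lambda^2\tau-\Sym^2\tau}\quad\Longleftrightarrow\quad\dim W\ge\dim V .$$
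Here the $S_j^\RR(V)$ are the real varieties of \cite{CM,Tynan}. The same inequality is necessary and sufficient for the existence of any multiplicative splitting (Theorem \ref{real}). It is also the exact condition for multiplicative splittings of double and triple loop spaces of complex Stiefel manifolds (Corollary \ref{complex}).

We keep Arone's observation that a filtration splits if its quotients are homogeneous functors of $W$ of increasing degree. Hahn and Yuan made this observation multiplicative, and Chapter 2 contains a version of their argument. Instead of filtering the loop space, however, we filter the diagonal of $X$. We assign to each $f\in X$ at most $k$ ``eigenvalues'' in a $d$-dimensional disc, in such a way that eigenvectors with different eigenvalues are nearly orthogonal. Counting eigenvalues in little discs turns Miller's filtration into a filtered $E_d$-coalgebra. This coalgebra splits, and Koszul duality carries the splitting over to $\Omega^dX$.

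The eigenvalues are constructed in Chapter 3. The first range needs only linear algebra, while the second uses a nowhere differentiable curve to force the eigenvectors apart. In Chapter 4 we prepare the identification of the summands, using Vassiliev's resolutions of discriminants \cite{Vassiliev}, truncated as in \cite{Mostovoy}. Aumonier \cite{Aumonier} has computed the analogous Weiss layers for maps into projective space.

Throughout, $d\ge1$ and $\BB$ is the closed unit disc in $\RR^d$. We write $\sa(E)$ and $\ad(E)$ for the self-adjoint and skew-adjoint endomorphisms of $E$, and $(-)^\vee$ for the Spanier--Whitehead dual. Quotients in a filtration are homotopy cofibers. Algebras and coalgebras in spectra are understood as in \cite{HA}.

\chapter{Homogeneous Functors and Filtered Coalgebras}

\section{Homogeneous Functors}

Let $\cJ$ be the topological category of finite dimensional real inner product spaces and isometric embeddings. Let $\cE$ be the $\infty$-category of functors from $\cJ$ to spectra, with the objectwise smash product. We need two facts from orthogonal calculus \cite[Sections 5--7]{Weiss}, \cite{BO}.
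\begin{itemize}
\item[(W1)] Sending $\Theta$ to the functor $U\mapsto(\Theta\wedge S^{\RR^t\otimes U})_{h\Or(t)}$ is an equivalence from spectra with $\Or(t)$-action to homogeneous functors of degree $t$.
\item[(W2)] The mapping spectrum from a homogeneous functor of degree $t$ to a polynomial functor of degree less than $t$ is zero.
\end{itemize}

\begin{defn}
Let $\cH_j\subset\cE$ be the smallest full stable subcategory containing the functor $U\mapsto\Sigma^\infty S^{\RR^{aj}\otimes U}$.
\end{defn}

We have $\cH_i\wedge\cH_j\subset\cH_{i+j}$. By (W2), mapping spectra from objects of $\cH_j$ to objects of $\cH_i$ vanish for $i<j$. If $B\in\cH_j$, then $B(U)$ is a finite spectrum, and the dimensions of its cells differ from $aj\dim U$ by a bounded amount. We shall also use a form of James periodicity.

\begin{lem}\label{period}
For each $B\in\cH_j$ there is an $\ell>0$ such that $B(\RR^u)\simeq\Sigma^{aju}B(0)$ whenever $\ell$ divides $u$.
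\end{lem}

\begin{proof}
Under (W1), $B$ corresponds to a spectrum $\Theta$ built from finitely many free $\Or(aj)$-cells. As a parametrized spectrum over $B\Or(aj)$, it is therefore the left Kan extension of some $\Theta'$ defined over a finite subcomplex $K$. With $\gamma$ the universal bundle, the projection formula gives
$$B(U)\simeq\colim_K\ \Theta'\wedge S^{\gamma\otimes U}.$$
The stable spherical fibration of $\gamma|_K$ has finite order \cite{Atiyah}, and we take $\ell$ to be this order.
\end{proof}

\section{Splitting Filtered Coalgebras}

Graded and filtered objects are indexed by $j\ge0$, filtrations are increasing, and both categories carry the Day convolution. For a graded object $C$, define a filtered object by $(IC)_j=\bigvee_{i\le j}C_i$. The functor $I$ is symmetric monoidal and is left adjoint to the functor that forgets the structure maps; see \cite[Section 2]{HY}.

\begin{prop}\label{formal}
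The functor $I$ is a symmetric monoidal equivalence from the graded objects of $\cE$ whose $j$th term lies in $\cH_j$ for all $j$, to the filtered objects of $\cE$ whose $j$th quotient lies in $\cH_j$ for all $j$.
\end{prop}

\begin{proof}
Both subcategories contain the unit and are closed under the product. For graded objects $B$ and $C$ as in the statement,
$$\Map(IB,IC)\simeq\prod_j\Map\Big(B_j,\bigvee_{i\le j}C_i\Big)\simeq\prod_j\Map(B_j,C_j),$$
so $I$ is fully faithful. If $F$ is a filtered object as in the statement, each map $F_j/F_{j-1}\to\Sigma F_{j-1}$ is null. We may thus choose sections $F_j/F_{j-1}\to F_j$. They are adjoint to a map $I(\mathrm{gr}\,F)\to F$, which is an equivalence on every quotient.
\end{proof}

Our filtered coalgebras will come from strict point-set constructions of the following kind.

\begin{defn}
A \emph{weighted space} is a metrizable space $Y$ with a function $w\colon Y\to\mathbb N$ such that each $F_jY=\{w\le j\}$ is open. Morphisms are continuous maps that do not increase weight. A product of weighted spaces carries the sum of the weights.
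\end{defn}

\begin{lem}\label{weighted}
The functor $Y\mapsto\Sigma^\infty_+F_\bullet Y$, from the topological category of weighted spaces to filtered spectra, is symmetric monoidal.
\end{lem}

\begin{proof}
It is lax symmetric monoidal and preserves the unit. The open sets $F_pY\times F_qY'$, indexed by the poset of pairs with $p+q\le j$, cover $F_j(Y\times Y')$. The indices of the sets containing a given point $(y,y')$ form a poset with least element $(w(y),w(y'))$. Hence the union is the homotopy colimit of the cover \cite[Theorem A.3.1]{HA}. That colimit is the $j$th term of the Day convolution.
\end{proof}

\chapter{Eigenvalues on Stiefel Manifolds}

\section{The Eigenspace Filtration}

For $U\in\cJ$ put $U_\FF=U\otimes_\RR\FF$, and let $X(U)$ be the manifold of isometric embeddings $V\to N\oplus U_\FF$. Thus $X(0)=X$. Define
$$X_j(U)=\{f\mid\dim\ker(f-\iota)\le j\},\qquad M_j(U)=\{f\mid\rk(f+\iota)\le j\}.$$
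The first set is open. The second is compact, and it is contained in the first because $f+\iota$ is injective on $\ker(f-\iota)$. The $M_j$ form Miller's filtration, centered at $-\iota$. The Cayley transform gives homeomorphisms
\begin{equation}\label{miller}
M_j(U)/M_{j-1}(U)\cong\Gr_j(V)^{\ad(\tau)\oplus\hom(\tau,W\oplus U_\FF)},
\end{equation}
natural in $U$, where $\tau$ is the tautological bundle \cite{Miller,Crabb}; see also \cite{Schwede}. Induction over the cells of $\Gr_j(V)$ shows that the suspension spectrum of the right side lies in $\cH_j$.

The next lemma will be used twice.

\begin{lem}\label{flow}
Let $K$ be a compact semialgebraic subset of a semialgebraic set $Y$. Let $\phi_s\colon Y\to Y$, for $0\le s<1$, be a continuous family with $\phi_0=1$ and $\phi_sK\subset K$. Suppose that, as $s\to1$, every compact subset of $Y$ is carried into every neighborhood of $K$. Then $K\to Y$ is a weak equivalence.
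\end{lem}

\begin{proof}
Some neighborhood of $K$ deformation retracts onto $K$. The family $\phi_s$ deforms any map $(D^i,S^{i-1})\to(Y,K)$ into this neighborhood, through maps of pairs.
\end{proof}

The following is a form of the Morse theory of Frankel \cite{Frankel} and Miller.

\begin{lem}\label{open}
The inclusion $M_j(U)\subset X_j(U)$ is a weak equivalence. In particular, $X_0(U)$ is contractible.
\end{lem}

\begin{proof}
Write $f=(f_1,f_2)$ with $f_1\colon V\to V$, so that $\ker(f\mp\iota)=\ker(f_1\mp1)$. Put
$$\phi_s(f)=\big((f_1-s)(1-sf_1)^{-1},\ \sqrt{1-s^2}\,f_2(1-sf_1)^{-1}\big).$$
This is an isometry, since $f_1^*f_1+f_2^*f_2=1$, and both kernels are unchanged.

Regard $f_1$ as a real linear contraction. Its eigenvalues $\pm1$, when present, are semisimple. On a compact subset of $X_j(U)$, at least $a(k-j)$ of its complex eigenvalues therefore stay a fixed distance from $1$. The map $z\mapsto(z-s)/(1-sz)$ sends these uniformly to $-1$ as $s\to1$. Every limit point thus lies in $M_j(U)$. Since $X(U)$ is compact, Lemma \ref{flow} applies.
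\end{proof}

\section{Separating Families}

\begin{defn}\label{sep}
A \emph{separating family} of dimension $d$ is a continuous family of homeomorphisms $\Phi_x\colon X(U)\to X(U)$, indexed by $x\in\BB$ and natural in $U$, with the following property. Put
$$E_x(f)=\ker(\Phi_x(f)-\iota)\subset V.$$
Then $|\langle e,e'\rangle|\le1/(2k)$ for all $U$, all $f\in X(U)$, all $x\ne y$, and all unit vectors $e\in E_x(f)$ and $e'\in E_y(f)$.
\end{defn}

We think of $E_x(f)$ as the eigenspace of $f$ with eigenvalue $x$. Fix a separating family. For a closed round disc $B\subset\BB$, possibly of radius zero, let
$$\nu(f,B)=\sum_{x\in B}\dim E_x(f).$$

\begin{lem}\label{usc}
We have $\nu(f,B)\le k$, and $\nu$ is upper semicontinuous as a function of $f$ and of the center and radius of $B$.
\end{lem}

\begin{proof}
Suppose that at most $k+1$ unit vectors $e_i$ have pairwise inner products of absolute value at most $1/(2k)$. Then $|\sum e_i\lambda_i|^2\ge\frac12\sum|\lambda_i|^2$, so they are independent. Applying this to orthonormal bases of the spaces $E_x(f)$ gives $\nu\le k$.

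Now let $(f_t,B_t)$ be a sequence converging to $(f,B)$, with $\nu(f_t,B_t)\ge j$. From such bases choose $j$ vectors $e_{i,t}\in E_{x_{i,t}}(f_t)$ with $x_{i,t}\in B_t$. Along a subsequence they converge to vectors $e_i\in E_{x_i}(f)$ with $x_i\in B$. The bound on inner products passes to the limit, so the $e_i$ are independent. Hence $\nu(f,B)\ge j$.
\end{proof}

\begin{thm}\label{coalg}
Suppose that a separating family of dimension $d$ exists. Then there is a graded $E_d$-coalgebra $C$ in $\cE$, with
$$C_j(U)\simeq\Sigma^\infty\Gr_j(V)^{\ad(\tau)\oplus\hom(\tau,W\oplus U_\FF)},$$
and an equivalence of $E_d$-coalgebras $\bigvee_jC_j(U)\simeq\Sigma^\infty_+X(U)$, where the right side carries the diagonal. The coalgebra map from $C_0(U)=\BS$ is induced by a point of $X(U)$.
\end{thm}

\begin{proof}
As a model for $E_d$ we use the little discs operad $\cD$, in the version where the closed discs are disjoint. Thus $\cD(1)$ consists of the embeddings $\BB\to\BB$ of the form
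$$g(y)=x+t(1-|x|)y,\qquad |x|<1,\quad 0<t\le1.$$
Define
$$\tilde X(U)=X(U)\times\cD(1),\qquad w(f,g)=\nu(f,g\BB).$$
This is a weighted space by Lemma \ref{usc}. Let $(g_1,\dots,g_r)\in\cD(r)$ act by
$$\tilde X(U)\to\tilde X(U)^r,\qquad(f,g)\mapsto\big((f,gg_1),\dots,(f,gg_r)\big).$$
The discs $gg_i\BB$ are disjoint subsets of $g\BB$, so this map does not increase weight. We obtain a strict $\cD$-coalgebra in weighted spaces, depending continuously on $U$. The projection $\tilde X(U)\to X(U)$ is a homotopy equivalence, and it is a map of $\cD$-coalgebras if $\cD$ acts on $X(U)$ through the diagonal maps.

We claim that
$$F_j\tilde X(U)\to X_j(U),\qquad(f,g)\mapsto\Phi_{g(0)}(f),$$
is a weak equivalence. Let $Y_j=\{(f,x)\mid|x|<1,\ \dim E_x(f)\le j\}$. The map $(f,x)\mapsto(\Phi_xf,x)$ is a continuous bijection of the compact space $X(U)\times\BB$, so it identifies $Y_j$ with the product of $X_j(U)$ and the open disc. In the coordinates $(f,x,t)$, the space $F_j\tilde X(U)$ is a subset of $Y_j\times(0,1]$ which is closed under decreasing $t$. By Lemma \ref{usc} at radius zero, for each compact $K\subset Y_j$ it contains $K\times(0,\epsilon]$ for some $\epsilon>0$. Shrinking $t$ now shows that its inclusion in $Y_j\times(0,1]$ is a weak equivalence. This proves the claim.

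These maps are natural in $U$ and compatible as $j$ varies. By Lemma \ref{weighted}, Lemma \ref{open} and \eqref{miller}, $\Sigma^\infty_+F_\bullet\tilde X$ is a filtered $E_d$-coalgebra in $\cE$ whose $j$th quotient is the stated Thom spectrum, and so lies in $\cH_j$. By Proposition \ref{formal} it has the form $IC$ for a graded $E_d$-coalgebra $C$. Passing to the colimit gives the equivalence.

Finally, the map from $C_0$ is induced by the map of coalgebras in spaces $F_0\tilde X(U)\to X(U)$, whose source is contractible. In a cartesian monoidal $\infty$-category, $E_d$-coalgebras are the same as objects \cite[Section 2.4.3]{HA}, so this map is equivalent to the inclusion of a point.
\end{proof}

\section{Constructing Separating Families}

In both constructions we identify a subspace of $N$ with a tensor product $V\otimes P$, so that $\iota(e)=e\otimes p_0$ for a unit vector $p_0\in P$. An isometry $r$ of $P$ acts on $N\oplus U_\FF$ as $1\otimes r$ on $V\otimes P$ and as the identity on the complement.

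\begin{prop}\label{linear}
A separating family of dimension $d$ exists if $n\ge(d+1)k$, or if $\FF=\CC$ and $n\ge\lceil(d+1)/2\rceil k$.
\end{prop}

\begin{proof}
In the first case take $P=\RR^{d+1}$. In the second take $P=\CC^{\lceil(d+1)/2\rceil}$ and tensor over $\CC$. Choose an embedding $x\mapsto p_x$ of $\BB$ in the unit sphere of $P$, and a continuous family of isometries $r_x$ of $P$ with $r_xp_x=p_0$. Set $\Phi_xf=r_xf$. Then $E_x(f)=\{e\mid fe=e\otimes p_x\}$. For $e\in E_x(f)$ and $e'\in E_y(f)$,
$$\langle e,e'\rangle=\langle fe,fe'\rangle=\langle e,e'\rangle\langle p_x,p_y\rangle .$$
If $x\ne y$ then $\langle p_x,p_y\rangle\ne1$, so $e$ and $e'$ are orthogonal.
\end{proof}

This construction spends a copy of $V$ on each loop coordinate. To do better, we let the point of $P$ depend on $f$ as well as on $x$. It then only has to distinguish the eigenvalues of one $f$ at a time, which can be done in a dimension independent of $d$. We need the following case of the snowflake embedding theorem \cite{Assouad}. We include a proof in order to fix the dimension of the target.

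\begin{lem}\label{snow}
There are a continuous map $\sigma\colon[-1,1]\to\RR^6$ and a constant $c>0$ such that $|\sigma(t)-\sigma(t')|\ge c|t-t'|^{2/5}$ for all $t,t'$.
\end{lem}

\begin{proof}
For a large number $\beta$, define $\sigma=(\sigma_0,\sigma_1,\sigma_2)$, with values in $\CC^3$, by
$$\sigma_r(t)=\sum_{i\ge0,\ i\equiv r\ (3)}\beta^{-2i/5}\exp(\sqrt{-1}\,\beta^it).$$
Let $u=|t-t'|>0$. Choose $i\ge0$ with $2/\beta<\beta^iu\le2$, and put $T=\beta^{3i/5}u$. Between $t$ and $t'$, the term with index $i$ changes by at least $T/2$. The earlier terms of the same series change by at most $T\sum_{l\ge1}\beta^{-9l/5}$ in total, and the later ones by at most
$$2\beta^{-2i/5}\sum_{l\ge1}\beta^{-6l/5}\le T\beta\sum_{l\ge1}\beta^{-6l/5}.$$
For large $\beta$ these two bounds add up to at most $T/4$. Hence
$$|\sigma(t)-\sigma(t')|\ge T/4\ge\tfrac14(2/\beta)^{3/5}u^{2/5}.\qedhere$$
\end{proof}

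\begin{prop}\label{nonlinear}
A separating family of dimension $d$ exists if $n\ge\lceil d/a\rceil+12k^3$.
\end{prop}

\begin{proof}
Put $l=\lceil d/a\rceil$ and $s=\dim_\RR\sa(V)\le2k^2-k$. Let $P=\RR\oplus\RR^{6s}$ with $p_0=(1,0)$, and let $Z=\FF^{l+k-1}$. Since
$$k(6s+1)+l+k-1\le l+12k^3,$$
we may regard $(V\otimes_\RR P)\oplus Z$ as a subspace of $N$. Let $\pi$ be the orthogonal projection onto $Z$. We proceed in three steps.

1) Identify $V$, $\FF^l$ and $Z$ with the spaces of polynomials over $\FF$ of degrees less than $k$, $l$ and $l+k-1$, and choose a real linear embedding $\RR^d\subset\FF^l$. Left multiplication by $x\in\RR^d$ is a map $\mu_x\colon V\to Z$ of right $\FF$-modules. A product of nonzero polynomials is nonzero, so $|\mu_xe|\ge c_1|x||e|$ for some $c_1>0$. Put
$$K_x=\mu_x\iota^*-\iota\mu_x^*,\qquad S_x=\exp K_x .$$
Then $S_x$ is an isometry of $N$, which we extend by the identity on $U_\FF$. By the mean value theorem there is a constant $c_2$ such that, for $|x|,|y|\le\delta\le1$,
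\begin{equation}\label{taylor}
\|S_yS_x^{-1}-1\|\le c_2|x-y|,\qquad\|S_yS_x^{-1}-1-K_{y-x}\|\le c_2\delta|x-y| .
\end{equation}

2) Let $A\in\sa(V)$ have norm at most $1$. Apply $\sigma$ to each of the $s$ real coordinates of its matrix to obtain $z\in\RR^{6s}$, and let $\theta(A)\in P$ be the unit vector in the direction of $(1,\epsilon z)$. For a small fixed $\epsilon>0$, this defines a continuous map with
\begin{equation}\label{theta}
\langle p_0,\theta(A)\rangle\ge\tfrac12,\qquad|\theta(A)-\theta(A')|\ge c_3\|A-A'\|^{2/5}
\end{equation}
for some $c_3>0$. The domain is convex, so we may choose isometries $r_A$ of $P$, continuous in $A$, with $r_A\theta(A)=p_0$. For $f\in X(U)$ define
$$h(f)=\big((\pi f)^*(\pi f)\big)^{1/2},\qquad\Psi(f)=r_{h(f)}f .$$
The isometries $r_A$ do not change the $Z$-component, so $h(r_Af)=h(f)$. Therefore $\Psi$ is a homeomorphism, with inverse $f\mapsto r_{h(f)}^{-1}f$. Set
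$$\Phi_x(f)=\Psi(S_xf),\qquad|x|\le\delta .$$
This is a continuous family of homeomorphisms, natural in $U$.

3) We show that the family is separating if $\delta$ is small; it can then be rescaled to the unit disc. Let $e\in E_x(f)$ and $e'\in E_y(f)$ be unit vectors, with $x\ne y$. Put $A=h(S_xf)$, $A'=h(S_yf)$, $p=\theta(A)$ and $p'=\theta(A')$. By the definition of the eigenspaces,
$$S_xfe=e\otimes p,\qquad S_yfe'=e'\otimes p' .$$
In particular $|Ae|=|\pi S_xfe|=0$. On the other hand, $\pi(e\otimes p)=0$ and $\pi K_{y-x}(e\otimes p)=\langle p_0,p\rangle\mu_{y-x}e$. If $c_2\delta\le c_1/4$, then \eqref{taylor} and \eqref{theta} give
$$|A'e|=|\pi S_yS_x^{-1}(e\otimes p)|\ge\tfrac14c_1|x-y| .$$
Thus $\|A-A'\|\ge\frac14c_1|x-y|$, and so $|p-p'|\ge c_4|x-y|^{2/5}$ with $c_4=c_3(c_1/4)^{2/5}$.

Since $S_yf$ is an isometry,
$$\langle e,e'\rangle=\langle S_yS_x^{-1}(e\otimes p),\ e'\otimes p'\rangle .$$
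By \eqref{taylor}, the right side differs from $\langle e,e'\rangle\langle p,p'\rangle$ by at most $c_2|x-y|$. Using $1-\langle p,p'\rangle=\frac12|p-p'|^2$, we conclude that
$$|\langle e,e'\rangle|\le\frac{2c_2|x-y|}{|p-p'|^2}\le\frac{2c_2}{c_4^2}(2\delta)^{1/5}.$$
None of the constants depends on $f$, $U$ or $\delta$. The last expression is at most $1/(2k)$ for small $\delta$.
\end{proof}

\chapter{Algebraic Models for the Summands}

\section{Spaces of Measures}

Let $\bar Q_j$ be the set of finitely supported functions $\Lambda\colon\BB\to\sa(V)$ with positive semidefinite values and $\sum_x\rk\Lambda(x)\le j$. We regard these as measures and give $\bar Q_j$ the weak topology. It is the image of the proper map
$$(V\times\BB)^j\to\bar Q_j,\qquad(e_i,x_i)_i\mapsto\sum_ie_ie_i^*\,\delta_{x_i}.$$
The moments of degree at most $2j$ embed $\bar Q_j$ as a closed semialgebraic subset of a Euclidean space, and the higher moments are continuous semialgebraic functions on it.

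Let $Q_j\subset\bar Q_j$ be the open subset of measures of total rank exactly $j$ which are supported in the interior of $\BB$. For $\Lambda\in Q_j$ put $\tau_\Lambda=\bigoplus_x\im\Lambda(x)$. For any $q\ge j-1$, the map $p\mapsto(\Lambda(x)p(x))_x$ identifies $\tau_\Lambda$ with the quotient of the $V$-valued polynomials of degree at most $q$ by the null space of the form $\sum_x\langle p(x),\Lambda(x)p'(x)\rangle$. This form is continuous in $\Lambda$ and has constant rank. Hence $\tau$ is an $\FF$-vector bundle of rank $j$ on $Q_j$, with an inner product.

Let $\xi$ be a real vector bundle on a locally compact semialgebraic set $Q$. We write $\Gamma_c(Q;S^\xi)$ for the spectrum of compactly supported sections of the associated bundle of sphere spectra. Concretely, if $\xi\oplus\eta\cong\RR^t$, it is $\Sigma^t(\eta^+)^\vee$, where $\eta^+$ is the one-point compactification of the total space. It is a finite spectrum with homology in degrees at most $\rk\xi$. If $Q$ is a manifold, it is the Thom spectrum $Q^{\xi-TQ}$, by Atiyah duality \cite{Atiyah}.

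\begin{defn}\label{summand}
Put $D_j(V;W)=\Gamma_c\big(Q_j;S^{\hom(\tau,V\oplus W)}\big)$.
\end{defn}

For $k=1$, the space $Q_j$ is a bundle of open orthants over the space of $j$ unordered points in $\RR^d$, and $D_j$ is the usual Snaith summand.

\section{The Space of Polynomial Maps}

We now show that, for large $n$, the cells of $\Omega^dX$ in dimensions near $jan$ form the spectrum $D_j$.

\begin{prop}\label{band}
Fix $V$, $d$ and $j\ge1$. There is a constant $c$, independent of $W$, and for each $W$ a diagram of spectra
$$\Sigma^\infty_+\Omega^dX\xleftarrow{\ \alpha\ }L\longrightarrow T_j\longrightarrow T_{j-1},$$
with $L$ connective, such that:
\begin{enumerate}
\item the fiber of $T_j\to T_{j-1}$ is $D_j(V;W)$;
\item for $i=j-1$ and $i=j$, the spectrum $T_i$ is finite with homology in degrees at most $ian$, and $L\to T_i$ is a homology isomorphism in degrees below $(i+1)an-c$;
\item $\alpha$ is a homology isomorphism in degrees below $(j+1)an-c$.
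\end{enumerate}
\end{prop}

\begin{proof}
For $q\ge j$, let $\cP_q$ be the affine space of maps $\gamma\colon\BB\to\hom(V,N)$ of the form
$$\gamma(x)=\iota+(1-|x|^2)p(x),$$
where $p$ is a polynomial of degree at most $q$. Let $t=\dim_\RR\cP_q$. Let $\cP_q^0$ be the open subset where every $\gamma(x)$ is injective. The injective maps $V\to N$ form an open set which deformation retracts onto $X$. By Weierstrass approximation in compact families, the homotopy colimit of the $\cP^0_q$ is therefore $\Omega^dX$.

For $i\le j+1$, consider the closed semialgebraic set
$$\Delta_i=\{(\gamma,\Lambda)\in\cP_q\times\bar Q_i\mid\gamma(x)\Lambda(x)=0\text{ for all }x\}.$$
It is closed because the condition can be written $\sum_x\operatorname{tr}(\gamma(x)\Lambda(x)\gamma(x)^*)=0$. Since $\gamma=\iota$ on $\partial\BB$, the condition forces $\Lambda$ to be supported in the interior. For $\Lambda\in Q_i$, the affine map
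$$\cP_q\to\hom(N,\tau_\Lambda),\qquad\gamma\mapsto(\Lambda(x)\gamma(x)^*)_x,$$
is onto, by interpolation. Hence $\Delta_i-\Delta_{i-1}$ is an affine subbundle of $\cP_q\times Q_i$, with normal bundle $\hom(N,\tau)\cong\hom(\tau,N)$ of rank $ian$.

Put $T_i=\Sigma^t(\Delta_i^+)^\vee$. The inclusions of the $\Delta_i$ induce maps $T_i\to T_{i-1}$ with fibers $D_i(V;W)$. This proves (1) and the first half of (2).

The set $\cP_q^0\times\{0\}$ is open in $\Delta_i$. Dualizing the collapse gives compatible maps $\Sigma^\infty_+\cP_q^0\to T_i$. On homology they are the maps $H_c^{t-*}(\cP_q^0)\to H_c^{t-*}(\Delta_i)$, so we must estimate $H_c^*(\Delta_i-\cP_q^0)$ for $i\le j$.

Let $\kappa(\gamma)=\sum_x\dim\ker\gamma(x)$, and let $\cP'$ be the closure of the set where $\kappa>i$. That set is the projection of $\Delta_{i+1}-\Delta_i$, so the preimage of $\cP'$ in $\Delta_i$ has dimension at most
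$$t-(i+1)an+\dim Q_{i+1}+\dim\bar Q_i .$$
If $\gamma\notin\cP_q^0\cup\cP'$, then $1\le\kappa(\gamma)\le i$. The fiber of $\Delta_i$ over $\gamma$ is then the product of the cones of positive semidefinite operators on the spaces $\ker\gamma(x)$. It is homeomorphic to a closed half-space and has no compactly supported cohomology. By the Leray spectral sequence, $H_c^*(\Delta_i-\cP_q^0)$ agrees with the compactly supported cohomology of the preimage of $\cP'$, and so vanishes above the displayed dimension. Thus (2) holds for $L=\Sigma^\infty_+\cP^0_q$, with a constant independent of both $W$ and $q$.

For (3) we compare $q$ with $q+1$. Write $\cP_q$ as the zero set of an affine surjection $\lambda\colon\cP_{q+1}\to\RR^u$. For any locally compact space $Y$ over $\cP_{q+1}$, let $Y'$ be its part over $\cP_q$. The Thom class pulled back along $\lambda$ gives a Gysin map $H_c^*(Y')\to H_c^{*+u}(Y)$, compatible with the long exact sequences of open subsets. For $Y=\Delta_i-\Delta_{i-1}$ it is an isomorphism, because $\lambda$ is onto on each fiber of this affine bundle. By the five lemma it is an isomorphism for $Y=\Delta_j$. For $Y=\cP_{q+1}^0$ it is Poincar\'e dual to $H_*(\cP_q^0)\to H_*(\cP_{q+1}^0)$. By (2), this last map is an isomorphism in degrees below $(j+1)an-c$. Passing to the colimit proves (3).
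\end{proof}

\section{A Grassmannian Model in the Real Case}

In this section $d=1$ and $\FF=\RR$. Following \cite{Tynan}, let $S_j^\RR(V)$ be the variety of $j$-dimensional $\RR[z]$-submodules of $V\otimes(\RR[z,z^{-1}]/\RR[z])$. It is a compact subvariety of a Grassmannian and carries a tautological bundle $\tau$.

\begin{prop}\label{model}
There is an equivalence
$$D_j(V;W)\simeq S^\RR_j(V)^{\hom(\tau,W)+\Lambda^2\tau-\Sym^2\tau}.$$
\end{prop}

\begin{proof}
Let $\cC_j(V)$ be the space of pairs $(A,v)$, where $A$ is an endomorphism of $\RR^j$ and $v\colon V\to\RR^j$ is a linear map whose image generates $\RR^j$ under $A$. Let $\cC_j^s(V)$ be the subspace where $A$ is symmetric. The group $\Or(j)$ acts freely on both. We proceed in three steps.

1) Identify the interior of $\BB$ with $\RR$. The spectral theorem gives a homeomorphism $\cC_j^s(V)/\Or(j)\cong Q_j$. It sends $(A,v)$ to the measure $\Lambda(x)=v^*\pi_xv$, where the $\pi_x$ are the spectral projections of $A$. The inverse sends $\Lambda$ to the space $\tau_\Lambda$, with $A$ given by multiplication by $x$ and $v$ by the constant functions. Thus $Q_j$ is a manifold with tangent bundle $\Sym^2\tau+\hom(V,\tau)-\Lambda^2\tau$. By Atiyah duality,
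$$D_j(V;W)\simeq\big(\Sigma^\infty_+\cC_j^s(V)\wedge S^\xi\big)_{h\Or(j)},\qquad\xi=\hom(\RR^j,W)+\Lambda^2\RR^j-\Sym^2\RR^j .$$

2) We claim that $\cC_j^s(V)\to\cC_j(V)$ is an integral homology isomorphism, so that the superscript may be dropped in this formula.

Suppose first that $V=\RR$. Apply the Gram--Schmidt process to $v,Av,\dots,A^{j-1}v$. In the resulting basis, $v$ is a positive multiple of the first vector, and $A$ has positive entries on the subdiagonal and zeros below it. These conditions are convex, with or without symmetry. So both spaces are products of $\Or(j)$ with convex sets, and the claim follows.

In general write $V=\RR\oplus V'$ and $v=(v_1,v')$. As in linear control theory, we stratify by the dimension $i$ of the subspace $E$ generated by $v_1$ under $A$. On the open set where this dimension is at least $i$, let $E_i$ be the span of $v_1,\dots,A^{i-1}v_1$. The $i$th stratum is the zero set of the component of $A^iv_1$ in $E_i^\perp$.

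This section is transverse to zero on $\cC^s_j(V)$ and on $\cC_j(V)$. For $i=0$ this is clear. For $i>0$, choose $u\in E_i$ orthogonal to $v_1,\dots,A^{i-2}v_1$ with $\langle u,A^{i-1}v_1\rangle=1$. For $y\in E_i^\perp$, adding the symmetric operator $yu^*+uy^*$ to $A$ fixes $v_1,\dots,A^{i-1}v_1$ and adds $y$ to $A^iv_1$. Hence, in both spaces, the stratum is a submanifold with normal bundle $E^\perp$.

The stratum in $\cC_j(V)$ is a bundle over $\Gr_i(\RR^j)$. Restricting to $E$ and passing to $\RR^j/E$ identifies its fiber with the product of $\cC_i(\RR)\times\cC_{j-i}(V')$ and a vector space. The same holds with the superscript $s$. By induction on $\dim V$, the inclusion is a homology isomorphism on fibers. The normal bundles come from the base, so it is also a homology isomorphism on their Thom spaces. These Thom spaces are the quotients of the filtration by open sets, and the claim follows.

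3) The space $\cC_j(V)/\Or(j)$ is homotopy equivalent to $\cC_j(V)/\mathrm{GL}_j(\RR)$, which is the space of $j$-dimensional quotient modules of $V\otimes\RR[z]$. A module with characteristic polynomial $\chi$ is a quotient of $V\otimes\RR[z]/(\chi)\cong V^j$. This embeds the space as a closed subset of the product of $\RR^j$ with a Grassmannian, so $\chi$ is a proper map to $\RR^j$. Lemma \ref{flow}, applied to the scaling $A\mapsto(1-s)A$, shows that the inclusion of the locus $\chi=z^j$ is a weak equivalence. Taking dual modules identifies this locus with $S_j^\RR(V)$. The tautological bundles correspond, since real vector bundles are self-dual.
\end{proof}

\chapter{The Main Splitting Theorem}

\section{The General Splitting}

We use the following standard facts \cite[Sections 5.2.3 and 5.2.6]{HA}. The $d$-fold iterated bar construction $\BAR^d$ takes augmented $E_d$-algebras to $E_d$-coalgebras. It commutes with symmetric monoidal functors that preserve geometric realizations. For a $d$-connected based space $Y$, there is an equivalence of $E_d$-coalgebras $\BAR^d\Sigma^\infty_+\Omega^dY\simeq\Sigma^\infty_+Y$.

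\begin{thm}\label{main}
Suppose that $X=V_k(\FF^n)$ is $d$-connected, and that one of the following holds:
\begin{enumerate}
\item $n\ge(d+1)k$;
\item $\FF=\CC$ and $n\ge\lceil(d+1)/2\rceil k$;
\item $n\ge\lceil d/a\rceil+12k^3$.
\end{enumerate}
Then the finite spectra $D_j(V;W)$ of Definition \ref{summand} form a graded $E_d$-ring, and there is an equivalence of $E_d$-rings
$$\Sigma^\infty_+\Omega^dV_k(\FF^n)\simeq\bigvee_{j\ge0}D_j(V;W).$$
\end{thm}

\begin{proof}
By Propositions \ref{linear} and \ref{nonlinear} there is a separating family. Let $C$ be the graded coalgebra of Theorem \ref{coalg}. We proceed in three steps.

1) We construct a graded ring. Dualizing in each weight gives a graded $E_d$-ring $A(U)=C(U)^\vee$, augmented by projection to weight zero. Its underlying augmented $E_d$-ring is the commutative ring $\BS^{X(U)}=(\Sigma^\infty_+X(U))^\vee$. Define a graded $E_d$-ring by
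$$R_j(U)=\big((\BAR^dA(U))_j\big)^\vee .$$
For $j\ge1$, the weight $j$ part of a single bar construction has a finite filtration whose quotients are finite wedges of the spectra
$$\Sigma^rA_{j_1}\wedge\dots\wedge A_{j_r},\qquad j_1+\dots+j_r=j,\quad j_i\ge1 .$$
Iterating $d$ times shows that $R_0=\BS$ and $R_j\in\cH_j$.

Put $b_U=b+a\dim U$. Since $\dim\ad(\FF^j)\ge j(a-1)$, the cells of $C_j(U)$ have dimension at least $jb_U$. As $r\le j$ in the filtration above, each bar construction lowers the corresponding bound for the dual by at most $j$. Therefore
\begin{equation}\label{conn}
R_j(U)\text{ has no cells below dimension }j(b_U-d),
\end{equation}
and $b_U-d\ge1$ by hypothesis.

2) We identify the underlying ring, by the usual Eilenberg--Moore argument. We omit $U$ from the notation. By \eqref{conn}, the map of $E_d$-rings
$$\bigvee_jR_j\longrightarrow\prod_jR_j\simeq(\BAR^d\BS^X)^\vee$$
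is an equivalence.

Since $\BS^X$ is commutative, $\BAR^d\BS^X$ is its $d$-fold suspension among augmented commutative rings. Hence the space of commutative ring maps $\BAR^d\BS^X\to\BS$, with the convolution product, is the $E_d$-space $\Omega^d\Map_{\mathrm{CAlg}}(\BS^X,\BS)$. Evaluation at points of $X$ gives multiplicative maps
$$\Omega^dX\to\Omega^d\Map_{\mathrm{CAlg}}(\BS^X,\BS)\to\Omega^\infty(\BAR^d\BS^X)^\vee,$$
and so a map of $E_d$-rings $\Sigma^\infty_+\Omega^dX\to\bigvee_jR_j$.

Both sides are connective of finite type. On cochains with coefficients in a field, this is the canonical map $\BAR^dC^*(X)\to C^*(\Omega^dX)$. The spaces $X,\Omega X,\dots,\Omega^{d-1}X$ are simply connected and of finite type, so $d$ applications of the Eilenberg--Moore theorem show that it is an equivalence. Thus
$$\Sigma^\infty_+\Omega^dX(U)\simeq\bigvee_jR_j(U)$$
as $E_d$-rings, for every $U$.

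3) It remains to show that $R_j(0)\simeq D_j(V;W)$ for $j\ge1$. Fix $j$, and first take $U$ of large dimension. Put $n'=n+\dim U$, and apply Proposition \ref{band} to $W\oplus U_\FF$.

For $i=j-1$ and $i=j$, let $Y_i=R_0(U)\vee\dots\vee R_i(U)$. After enlarging the constant $c$, independently of $U$, the spectrum $Y_i$ has dimension at most $ian'+c$. By \eqref{conn}, we may also assume that its inclusion in $\Sigma^\infty_+\Omega^dX(U)$ is a homology isomorphism in degrees below $(i+1)an'-c$.

For large $n'$, the inclusion of $Y_j$ therefore lifts through $\alpha$. The resulting maps $Y_j\to T_j$ and $Y_{j-1}\to T_{j-1}$ are homology isomorphisms in a range containing all the homology of source and target, so they are equivalences. It follows that $Y_j/Y_{j-1}$ is equivalent to the fiber of $T_j\to T_{j-1}$. That is,
$$R_j(U)\simeq D_j(V;W\oplus U_\FF)\qquad\text{for }\dim U\text{ large}.$$

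The space $Q_j$ has the homotopy type of a finite complex, so the stable spherical fibration of $\tau$ has finite order. Let $u$ be a large multiple of both this order and the period of $R_j$ given by Lemma \ref{period}. Then
$$\Sigma^{aju}R_j(0)\simeq R_j(\RR^u)\simeq D_j(V;W\oplus\FF^u)\simeq\Sigma^{aju}D_j(V;W),$$
and we may desuspend.
\end{proof}

Because the splitting is multiplicative, it extends to other mapping spaces.

\begin{cor}
Under the hypotheses of Theorem \ref{main}, let $M$ be the interior of a compact framed $d$-manifold. Then the space of compactly supported maps $M\to V_k(\FF^n)$ is stably a wedge of finite spectra. In particular, so is the free loop space of a simply connected $V_k(\FF^n)$ with $n\ge2k$.
\end{cor}

\begin{proof}
By nonabelian Poincar\'e duality \cite[Theorem 5.5.6.6]{HA}, $\Sigma^\infty_+$ of this mapping space is the factorization homology $\int_M\Sigma^\infty_+\Omega^dX$. This inherits a grading. A handle decomposition of $M$ expresses it by finitely many two-sided bar constructions, and each of these is a finite colimit in each weight.
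\end{proof}

Since $\Gr_k(\FF^n)\cong\Gr_{n-k}(\FF^n)$, the condition $n\ge2k$ is no restriction for Grassmannians.

\begin{cor}
For all $0<k<n$, the spaces $\Omega\Gr_k(\RR^n)$, $\Omega\Gr_k(\HH^n)$ and $\Omega^2\Gr_k(\CC^n)$ are stably wedges of finite spectra.
\end{cor}

\begin{proof}
We may assume that $n\ge2k$, and set aside the trivial case $\Gr_1(\RR^2)=S^1$. Let $G$ be the isometry group of $V$. The fiber inclusion of the bundle $G\to X\to\Gr_k(\FF^n)$ is nullhomotopic, by rotating towards a fixed isometric embedding $V\to W$. Hence $\Omega\Gr_k(\FF^n)\simeq\Omega X\times G$. Now apply Theorem \ref{main} to $\Omega X$ or $\Omega^2X$. The other factor is either the finite complex $G$ or the space $\Omega\mathrm U(k)$, which splits by the theorem of Mitchell and Richter.
\end{proof}

\section{An Obstruction to Splitting}

Cohomology in the rest of this chapter has coefficients in $\mathbb Z/2$.

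\begin{prop}\label{obs}
Let $Y$ be a finite $d$-connected complex such that $\Omega^dY$ has a multiplicative splitting. Then $\mathrm{Sq}^iy=0$ for all $y\in\tilde H^t(Y)$ and all $i>t-d$.
\end{prop}

\begin{proof}
Let $R=\Sigma^\infty_+\Omega^dY$, and let $\varepsilon\colon R\to\BS$ be the projection to weight zero. The composite of the diagonal $R\to R\wedge R$ with $1\wedge\varepsilon$ is a map of $E_d$-rings that induces the identity on integral homology. It is thus an automorphism, and its composite with the usual augmentation is $\varepsilon$. So we may assume that $\varepsilon$ is the usual augmentation.

Then $\Sigma^\infty_+Y\simeq\BAR^dR$ is a graded $E_d$-coalgebra, with $\BS$ in weight zero. Let $y$ be a class of pure weight $j>0$. As the grading is a splitting of spectra, $\mathrm{Sq}^iy$ has weight $j$. For $t-d<i\le t$, however, $\mathrm{Sq}^iy=y\smile_{t-i}y$ is a quadratic operation of the $E_d$-structure, and so has weight $2j$. It must vanish. The general case follows because $\mathrm{Sq}^i$ is additive.
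\end{proof}

Recall from \cite[Chapter IV]{SE} that $H^*(V_k(\RR^n))$ has a simple system of generators $x_l$ of degree $l$, and that $H^*(V_k(\CC^n))$ has one consisting of classes $y_l$ of degree $2l+1$. In both cases $m\le l<n$, and
$$\mathrm{Sq}^ix_l=\binom li x_{l+i},\qquad\mathrm{Sq}^{2i}y_l=\binom li y_{l+i}\qquad(l+i<n).$$

\begin{cor}\label{complex}
Let $d=2$ or $d=3$, and suppose that $V_k(\CC^n)$ is $d$-connected. Then $\Omega^dV_k(\CC^n)$ has a multiplicative splitting if and only if $n\ge2k$.
\end{cor}

\begin{proof}
Sufficiency is case (2) of Theorem \ref{main}. If $n<2k$, then $2m<n$ and $\mathrm{Sq}^{2m}y_m=y_{2m}\ne0$. Proposition \ref{obs} then excludes a splitting.
\end{proof}

The same obstruction shows that the constant in case (3) must grow with $k$, beyond what connectivity requires. Take $\FF=\RR$ and $k\ge2$, and suppose that $m+1$ is divisible by a power of two which is at least $k$. Then $\mathrm{Sq}^{k-1}x_m=x_{n-1}$, so a multiplicative splitting requires $n\ge d+2k-1$. Connectivity requires only $n\ge d+k+1$.

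\section{The Splitting in the Real Case}

We can now answer the question about real Stiefel manifolds.

\begin{thm}\label{real}
Let $V$ and $W$ be real inner product spaces with $\dim V\ge1$ and $\dim W\ge2$. The following are equivalent.
\begin{enumerate}
\item $\dim W\ge\dim V$.
\item There is an equivalence of spectra
$$\Sigma^\infty_+\Omega\Or(V;W)\simeq\bigvee_{j\ge0}S^\RR_j(V)^{\hom(\tau,W)+\Lambda^2\tau-\Sym^2\tau}.$$
\item $\Omega\Or(V;W)$ has a multiplicative splitting.
\end{enumerate}
When these hold, the equivalence in (2) can be chosen to be a multiplicative splitting.
\end{thm}

\begin{proof}
If (1) holds, then Theorem \ref{main} and Proposition \ref{model} give (2), (3) and the last assertion.

Suppose that $m<k$. Then $2m<n$ and $\mathrm{Sq}^mx_m=x_m^2=x_{2m}\ne0$, so (3) fails by Proposition \ref{obs}.

To see that (2) fails, we compare Poincar\'e series. The mod $2$ homology of $S_j^\RR(V)$ is the $j$th symmetric power of that of the projective space of $V$ \cite{CM}, and the virtual bundle in (2) has rank $j(m-1)$. The right side of (2) therefore has Poincar\'e series
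$$\prod_{l=m}^{n-1}(1-t^{l-1})^{-1}.$$
The Serre spectral sequences of the fibrations
$$\Omega\big(\Or(l)/\Or(m)\big)\to\Omega\big(\Or(l+1)/\Or(m)\big)\to\Omega S^l,\qquad m\le l<n,$$
bound the Poincar\'e series of the left side by the same product, with equality only if they all collapse. For $l=2m$, the generator of $H^{2m}(S^{2m})$ pulls back to the decomposable class $x_m^2$, whose cohomology suspension is zero. Hence the bottom class of $\Omega S^{2m}$ pulls back to zero, and this spectral sequence does not collapse.
\end{proof}

\chapter{Future Questions}

The exact range in which multiplicative splittings exist remains unknown in general. For $\FF=\RR$, the condition $n\ge\min\{(d+1)k,\ d+12k^3\}$ suffices, while $n\ge d+2k-1$ is necessary in infinitely many cases. These bounds agree when $d=1$. It would be interesting to decide whether $n\ge3k$ is the right condition for $d=2$, and whether the cubic term can be replaced by a linear one.

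Theorem \ref{real} shows that both the expected formula and every multiplicative splitting fail when $2\le m<k$. It does not exclude an additive splitting of a different shape, and low-dimensional coincidences do produce one. For instance, $V_4(\RR^6)$ is a quotient of $\mathrm{SU}(4)$ by a circle, so its loop space is equivalent to $S^1\times\Omega\mathrm{SU}(4)$. We do not know whether there are only finitely many such examples.

Finally, Theorem \ref{main} assigns to each Stiefel manifold in its range a sequence of finite spectra. For $k=1$ and $d=2$ these include, at the prime $2$, suspensions of the Brown--Gitler spectra. One may hope for a similarly useful description of the summands of $\Omega^2V_k(\CC^n)$ when $k>1$.

\end{document}
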